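\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\tb}{\overline{\theta}}
\newcommand{\RB}{R_{\mathrm{Bayes}}}
\newcommand{\RO}{R_{\mathrm{OT}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{\operatorname{TV}}

\title{The Factor Two Barrier For Denoising Based On Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

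\begin{document}
\maketitle

\begin{abstract}
A latent variable $\Theta\sim G^*$ in $\R^d$ is observed in Gaussian noise, and one asks for an estimate whose law is again $G^*$. The best such estimate is the optimal transport (OT) based denoiser of Garc\'ia Trillos and Sen. Its risk can be arbitrarily close to the Bayes risk. A draw from the posterior also has law $G^*$, but pays twice the Bayes risk. We prove that in high dimensions no efficient algorithm can guarantee any fixed part of this improvement. The algorithm is allowed unlimited computation and exact samples from the prior and from the posterior, at points and noise levels of its choice. For every $\ve>0$ there is $c>0$ such that any algorithm using $e^{cd}$ such samples fails on some prior: the OT-based denoiser is within a factor $1+\ve$ of the Bayes risk, yet the algorithm either misses the law $G^*$ or has $2-\ve$ times the optimal risk. One posterior sample attains the factor two, so the threshold is exact. We also prove that the deterministic denoiser obtained by integrating Tweedie's formula across noise levels has law $G^*$ and strictly smaller risk than posterior sampling, for every prior with finite second moments other than a point mass.
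\end{abstract}

\section{Introduction}

Let a latent vector and an observation be related by the normal location model
\begin{equation}\label{model}
Z=\Theta+\sigma W,\qquad \Theta\sim G^*,\qquad W\sim N(0,I_d),
\end{equation}
where $\sigma>0$ is known and $W$ is independent of $\Theta$. We write $\mu$ for the law of $Z$, and $R(\widehat\Theta):=\E|\widehat\Theta-\Theta|^2$ for the risk of an estimate $\widehat\Theta$. The posterior mean $\tb(Z):=\E[\Theta\mid Z]$ has the smallest risk, $\RB$, but it is less dispersed than $\Theta$ and need not lie near the support of $G^*$. For this reason Garc\'ia Trillos and Sen \cite{GS} study the problem
\begin{equation}\label{OTprob}
\RO:=\inf_{\delta:\R^d\to\R^d}R(\delta(Z))\qquad\text{subject to}\quad \delta(Z)\sim G^*.
\end{equation}
They show that its solution $\delta^*$, the \emph{OT-based denoiser}, is the posterior mean followed by the optimal transport map from $\tb_\sharp\mu$ to $G^*$. There is a much simpler way to meet the constraint.

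\begin{example}[Posterior sampling]\label{ex:ps}
Draw $\widehat\Theta$ from the conditional law of $\Theta$ given $Z$. Then $\widehat\Theta\sim G^*$ and $R(\widehat\Theta)=2\RB$; see \cite{BM}. Given accurate scores, a diffusion model produces such a draw approximately, in a number of steps polynomial in $d$ \cite{Benton}.
\end{example}

\begin{example}[Normal prior]
If $\sigma=1$ and $G^*=N(0,\tau^2I_d)$, then $\RB=d\tau^2/(1+\tau^2)$ and $\RO=2d\tau^2(1-\tau/\sqrt{1+\tau^2})$. For large $\tau$ the constraint is nearly free, and $\delta^*$ has about half the risk of posterior sampling.
\end{example}

What optimal transport offers over posterior sampling is thus a reduction of the risk by a factor of up to two, or 3 dB. In \cite{GS} the authors ask how $\delta^*$ can be found, and whether it can be obtained from the marginal law and Tweedie's formula. In high dimensions, where the prior is accessed through samples and scores, this raises three questions.
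\begin{enumerate}
\item[\textbf{Q1.}] Can $\RO$ be approached at a cost that is subexponential in $d$?
\item[\textbf{Q2.}] If not, can one at least guarantee the risk $(2-\ve)\RO$ for some fixed $\ve>0$?
\item[\textbf{Q3.}] Can the factor two be attained by a deterministic map, as \eqref{OTprob} requires, using only Tweedie's formula?
\end{enumerate}

Our main result, \textbf{Theorem}~\ref{thm:main}, answers Q1 and Q2 in the negative. It concerns algorithms that may request exact draws from the prior, and from the posterior at any point and any noise level. One request gives the approximation ratio $2$, and exponentially many are needed for $2-\ve$. This is so even when $\RO\le(1+\ve)\RB$, and even when the constraint only has to hold approximately. The bound is unconditional and places no limit on computation between requests. \textbf{Corollary}~\ref{cor} extends it to the latent space penalization of \cite{GS}. Finally, \textbf{Theorem}~\ref{thm:flow} answers Q3 in the affirmative, by means of an exact formula for the risk of the probability flow.

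\subsection{Previous works}

Denoising under distributional constraints goes back at least to Louis \cite{Louis}. In imaging it is the perfect perception end of the tradeoff of Blau and Michaeli \cite{BM}, who proved the bound $2\RB$. The transport characterization of the optimum is due to Freirich, Michaeli and Meir \cite{FMM} and, for the Monge problem \eqref{OTprob}, to \cite{GS}. Jaffe, Ignatiadis and Sen \cite{JIS} give empirical Bayes versions with rates of convergence in fixed dimension.

Several methods aim to close the gap between $2\RB$ and $\RO$ in high dimensions. The rectified flow of Ohayon, Michaeli and Elad \cite{OME} starts at the posterior mean and is provably no worse than posterior sampling. Flows are also used to traverse the tradeoff in \cite{WBZ,ZMS}, and the method of \cite{WBZ} is shown to be optimal for Gaussian sources. Theorem~\ref{thm:main} shows that no method of subexponential cost, based on samples and scores, can improve the worst-case ratio.

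We know of no earlier computational lower bound for \eqref{OTprob}. The closest results concern other tasks: computing semi-discrete transport costs to high precision is \#P-hard \cite{TSK}, and posterior sampling from general linear measurements is cryptographically hard \cite{Gupta}. Our oracle is the restricted Gaussian oracle of \cite{LST}. The proof uses the soft covering argument of \cite{Wyner,Cuff}, Gallager's fractional moment bound \cite{Gallager}, and the first order condition for the nonparametric maximum likelihood estimator \cite{Lindsay}. The idea of appending a signature to a data point to make nearby valid points hard to find appears in work on adversarial robustness \cite{Garg}.

The flow in Section~\ref{sec:flow} is that of Kim and Milman \cite{KM}, known in generative modelling as the probability flow \cite{Song}. In general it is not an optimal transport \cite{LS}. We claim only the risk formula and the resulting bound.

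\subsection{Outline}

Section~\ref{sec:lower} introduces the query model and states the lower bound. Section~\ref{sec:flow} states the result on the flow. The proofs are in Sections~\ref{sec:pf2} and~\ref{sec:pf3}, and Section~\ref{sec:disc} discusses limitations and open problems. Appendix~\ref{app} contains a lemma on mixture likelihoods.

\section{Denoising with posterior queries}\label{sec:lower}

\subsection{Preliminaries}

We write $W_2$ for the $2$-Wasserstein distance and $\TV$ for the total variation distance. For $s>0$ let $Z_s:=\Theta+sW$, let $f_s$ be its density, and let $\tb_s(x):=\E[\Theta\mid Z_s=x]$. Differentiating under the integral gives Tweedie's formula and its derivative,
\begin{equation}\label{tweedie}
\tb_s(x)=x+s^2\nabla\log f_s(x),\qquad A_s(x):=\nabla\tb_s(x)=s^{-2}\operatorname{Cov}(\Theta\mid Z_s=x).
\end{equation}

\begin{assumption}\label{ass}
$G^*$ has finite second moments and is not concentrated on a hyperplane.
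\end{assumption}

Under this assumption $A_\sigma$ is positive definite, so $\tb_\sharp\mu$ is absolutely continuous and the following result applies.

\begin{theorem}[{\cite[Section 2.2]{GS}}]\label{thm:GS}
Under Assumption~\ref{ass}, problem \eqref{OTprob} has a $\mu$-a.e.\ unique solution $\delta^*$. It is also optimal among randomized functions of $Z$ with law $G^*$, and $\RO=\RB+W_2^2(\tb_\sharp\mu,G^*)$.
\end{theorem}

\begin{defn}[Query algorithm]
A \emph{query} is a pair $(x,s)\in\R^d\times(0,\infty]$. It is answered by a fresh exact draw from the law proportional to
\[
e^{-|x-\theta|^2/(2s^2)}\,dG^*(\theta).
\]
An \emph{algorithm} receives $Z$, makes queries that may depend on $Z$, on its own randomness and on earlier answers, and returns $\widehat\Theta\in\R^d$. It may be any measurable procedure of this form.
\end{defn}

\begin{remark}[What the model includes]
Queries with $s=\infty$ return clean samples from $G^*$. The model therefore includes every method trained on clean or noisy data, with the training set counted among the queries. The average of $N$ answers at $(x,s)$ estimates $\tb_s(x)$ with mean squared error at most $N^{-1}\int|x-\theta|^2dG^*(\theta)$; see \eqref{growth}. Exponentially many queries thus provide exponentially accurate scores, including at points that are atypical for the data.
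\end{remark}

\subsection{The factor two cannot be improved}

By Example~\ref{ex:ps}, the single query $(Z,\sigma)$ gives an output with law $G^*$ and risk at most $2\RO$, for every prior. Our main result is the converse.

\begin{theorem}\label{thm:main}
For every $\ve\in(0,1)$ there are $c>0$ and $d_0$ with the following property. Let $d\ge d_0$ and $\sigma>0$, and consider any algorithm that makes at most $e^{cd}$ queries. There is a prior $G^*$ on $\R^d$ satisfying Assumption~\ref{ass} such that
\begin{enumerate}
\item[(a)] $c\sigma^2d\le \RB\le\RO\le(1+\ve)\RB$;
\item[(b)] if the law $\widehat G$ of the output satisfies $W_2^2(\widehat G,G^*)\le c\sigma^2d$ or $\TV(\widehat G,G^*)\le c$, then
\[
R(\widehat\Theta)\ge(2-\ve)\RO .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[On the proof of Theorem~\ref{thm:main}]
The prior is built in three steps.

First, we find a scalar prior with two heavy atoms and several light ones. The light atoms sit where the posterior mean falls when the observation is ambiguous. This makes $\RO\approx\RB$, but only because the denoiser outputs light atoms at the ambiguous observations.

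Second, we take $n$ independent copies and append random \emph{keys} of negligible norm. A valid output must carry the right keys. Their lengths are tuned so that a typical query can reveal a key only while the labels attached to it are still random. The algorithm then cannot choose where the light atoms go.

Third, we add \emph{decoy} components of vanishing mass, which dominate the posterior at atypical queries and contain no information about the keys.
\end{remark}

\subsection{The transport cost and the soft penalty}

The latent space penalization of \cite{GS} replaces the constraint in \eqref{OTprob} by a penalty, and minimizes $J_\tau(\widehat\Theta):=R(\widehat\Theta)+\frac1{2\tau}W_2^2(\widehat G,G^*)$.

\begin{corollary}\label{cor}
For the algorithm and the prior in Theorem~\ref{thm:main}:
\begin{enumerate}
\item[(a)] under the hypothesis of Theorem~\ref{thm:main}(b), $\E|\widehat\Theta-\tb(Z)|^2\ge\frac{1-\ve}{\ve}\,W_2^2(\tb_\sharp\mu,G^*)$;
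\item[(b)] with no hypothesis on $\widehat G$, $J_\tau(\widehat\Theta)\ge(2-\ve)\inf_\delta J_\tau(\delta(Z))$ for every $\tau\le c/8$.
\end{enumerate}
\end{corollary}

By part (a), subexponentially many queries cannot produce a coupling whose cost is within any constant factor of the transport problem that defines $\delta^*$.

\section{Denoising with Tweedie's formula}\label{sec:flow}

Posterior sampling is randomized, so it is not admissible in \eqref{OTprob}. To obtain a map, solve
\begin{equation}\label{ode}
\frac{dX_s}{ds}=\frac{X_s-\tb_s(X_s)}{s}=-s\nabla\log f_s(X_s),\qquad X_\sigma=Z,
\end{equation}
backward in $s$. Let $\Phi_{s\to r}$ be the flow of this equation from level $s$ to level $r$, and put $U_s:=(s/\sigma)\nabla\Phi_{s\to\sigma}(X_s)$.

\begin{theorem}\label{thm:flow}
Let $G^*$ have finite second moments. The limit $\delta^{\mathrm{fl}}(Z):=\lim_{s\downarrow0}X_s$ exists almost surely and in $L^2$, and has law $G^*$. The matrices $U_s$, $0<s\le\sigma$, have operator norm at most one, and
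\begin{equation}\label{riskformula}
R(\delta^{\mathrm{fl}}(Z))=\frac2\sigma\int_0^\sigma\E\tr\big(\operatorname{Cov}(\Theta\mid Z)\,U_s\big)\,ds\le2\RB .
\end{equation}
The inequality is strict unless $G^*$ is a point mass.
\end{theorem}

\begin{remark}
The map $\delta^{\mathrm{fl}}$ requires no transport problem to be solved. It does use the marginal densities at all levels $s\le\sigma$, as a diffusion model does. For $d=1$ it is nondecreasing, and hence equal to $\delta^*$.
\end{remark}

\section{Proofs of main results from Section~\ref{sec:lower}}\label{sec:pf2}

By scaling we take $\sigma=1$. We fix $\ve<1/10$ and prove Theorem~\ref{thm:main} with an absolute multiple of $\ve$ in place of $\ve$. The construction has a large parameter $a$, which is fixed before the dimension tends to infinity. Constants denoted by $C$, or implicit in $O(\cdot)$ estimates in $a$, may depend on the parameters chosen before $a$.

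\subsection{The scalar prior}

Given $0=t_0<t_1<\dots<t_K$, put
\[
\vartheta_k=\tanh t_k,\qquad \ell_k=1-\vartheta_k,\qquad w_k=2(\sinh t_k-\sinh t_{k-1}),\qquad m=\pi+\sum_{k=1}^Kw_k\ell_k^2 .
\]
In particular $\vartheta_0=0$ and $\ell_0=1$. Let $T$ be the odd function equal to $\vartheta_k$ on $(t_{k-1},t_k]$ and to $1$ on $(t_K,\infty)$. Take $t_K$ large and the partition fine, so that
\begin{equation}\label{step}
\int_\R(\tanh t-T(t))^2\cosh t\,dt\le\ve .
\end{equation}
Let $\varphi$ be the standard normal density, and set
\[
\kappa=\varphi(a)/a,\qquad \omega=\kappa a^2 .
\]
Let $\xi$ have the following symmetric law $\gamma$. With probability $\kappa w_k$ we have $|\xi|=a\vartheta_k$, for $1\le k\le K$ (the \emph{light atoms}). With probability $\kappa^2$, $\xi$ is uniform on $(-a,a)$ (the \emph{dust}). Otherwise $|\xi|=a$ (the \emph{heavy atoms}).

The \emph{labels} of $\xi$ are $b=\operatorname{sign}\xi$ and $e_k=\mathbf 1\{|\xi|=a\vartheta_k\}$. With $X=\xi+W$, define $Y=\E[\xi\mid X]$ and the conditional entropies
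\[
H_0=H(b\mid X),\qquad H_k=H(e_k\mid X,b,e_1,\dots,e_{k-1}).
\]
Finally, let $V(u)=\E\operatorname{Var}(ab\mid u\xi+\sqrt u\,W)$, a continuous nonincreasing function of $u\ge0$.

\begin{lemma}\label{lem:scalar}
As $a\to\infty$:
\begin{enumerate}
\item[(i)] $V(1)\ge(\pi-o(1))\omega$ and $\E(\xi-Y)^2\ge(m-o(1))\omega$. Given $e_k=1$, $bY/a\to1$ in probability.
\item[(ii)] There is a map $\delta_1$ with $\delta_1(X)\sim\gamma$ and $\E(\delta_1(X)-\xi)^2\le(m+\ve+o(1))\omega$.
\item[(iii)] $0<H_0=O(\kappa)$, and $H_k\ge\frac12w_k(1-\ell_k^2)\omega$ for $1\le k\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\xi=\pm a$, the variable $aX$ has density $\kappa e^{\pm t}e^{-t^2/(2a^2)}$.

(i) Given that $\xi$ is heavy, the posterior variance of $ab$ is $a^2\operatorname{sech}^2(aX)$. Its mean is $(1+o(1))\omega\int\operatorname{sech}t\,dt=(\pi+o(1))\omega$. So the heavy atoms contribute at least $(\pi-o(1))\omega$ to the risk of any estimate of $\xi$ or of $ab$.

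At $X=a\vartheta_k+W$, the posterior odds against the atom $a$ are at most $e^{-2aX}+C\kappa e^{(X-a)^2/2}$. This tends to zero in probability because $\ell_k<1$. Hence $bY/a\to1$ given $e_k=1$, and this event contributes $(w_k\ell_k^2+o(1))\omega$ to $\E(\xi-Y)^2$.

(ii) Let $\delta_1$ be the nondecreasing map that sends the law of $X$ to $\gamma$. For fixed $t>0$ we have $\Pb(|aX|\le t)=(2\sinh t+o(1))\kappa$. By the choice of $w_k$, it follows that $\delta_1(t/a)/a\to T(t)$ for almost every $t$, and that $\delta_1(t/a)=a$ for all $t\ge t_K+1$ once $a$ is large. By dominated convergence, the heavy atoms contribute $(1+o(1))\omega$ times
\[
\int(1-T(t))^2e^t\,dt=\int\big[(\tanh t-T(t))^2+\operatorname{sech}^2t\big]\cosh t\,dt\le\ve+\pi .
\]
Given $e_k=1$, we have $\delta_1(X)=ab$ with probability tending to one, which contributes $(w_k\ell_k^2+o(1))\omega$. The dust contributes $O(\kappa\omega)$.

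(iii) Positivity of $H_0$ is clear, and $H_0\le\E\log(1+e^{-2abX})$. The heavy atoms contribute at most $\kappa\int e^t\log(1+e^{-2t})\,dt$ to this expectation, the light atoms $O(\kappa)$, and the dust $O(\kappa^2a)$.

On $\{e_k=1\}$, the conditional probability that $e_k=1$, given $X$ and the earlier labels, is at most $2\kappa w_k\,\varphi(bX-a\vartheta_k)/\varphi(bX-a)$. The conditional mean of minus the logarithm of this bound is $-\log(2\kappa w_k)-a^2\ell_k^2/2$, which is at least $a^2(1-\ell_k^2)/2$ for large $a$. Multiply by $\Pb(e_k=1)=\kappa w_k$.
\end{proof}

\subsection{Keys and forbidden words}

Fix $\beta>0$ with $5\beta\sum_k(w_k+1)\le\ve/2$, and set $C_0=1+2\sum_kw_k+m/\beta^2$. Choose positive numbers $\eta_K,\eta_{K-1},\dots,\eta_1$ in this order, each sufficiently small, and then choose $a$ sufficiently large. Put $r_k=32w_k\eta_k\omega$ for $k\ge1$. Using Lemma~\ref{lem:scalar}(i), pick $u_0>1$ and then $r_0$ such that
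\begin{equation}\label{r0}
V(u_0)\ge(\pi-\ve)\omega,\qquad \tfrac12r_0\log2<H_0<\tfrac12r_0\log(1+u_0).
\end{equation}
Then $r_0=O(\kappa)=o(\omega)$. This order of choices lets us arrange, for $1\le k\le K$, that
\begin{equation}\label{params}
32\eta_k\le1-\ell_k^2,\qquad (1-\eta_k)\ell_{k-1}\ge\ell_k,\qquad \sum_{l<k}r_l\le\frac{\eta_k^2\omega}{64}\min\{w_k,\beta\ell_k^2\},
\end{equation}
and that $\sum_{j=0}^Kr_j\le\ve\omega<1/2$. By Lemma~\ref{lem:scalar}(iii),
\begin{equation}\label{undec}
\tfrac12r_j\log2<H_j\qquad\text{for }0\le j\le K .
\end{equation}

Write $d=n+n_0+\dots+n_K$ with $n_j=r_jn+O(1)$ as $d\to\infty$, so that $d\le2n$. From now on $\xi\in[-a,a]^n$ is a \emph{word}, and $b,e_1,\dots,e_K$ are its vectors of labels. Its \emph{node of depth $j$} is $v_j(\xi)=(b,e_1,\dots,e_j)$, for $0\le j\le K$.

To each node $v$ of depth $j$ attach an independent \emph{key} $S(v)\in\R^{n_j}$, distributed as $N(0,I_{n_j})$ conditioned on $|S(v)|^2\le2n_j$. The conditioning event has probability at least $1/2$, and this probability tends to one. Let $G^\circ_S$ be the law, given the keys, of
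\[
\theta(\xi):=\big(\xi,S(v_0(\xi)),\dots,S(v_K(\xi))\big),\qquad \xi\sim\gamma^{\otimes n}.
\]
Let $\mathcal E$ be the set of words with at most $2\kappa^2n$ dust letters and with $|\sum_ie_{k,i}-\kappa w_kn|\le\beta\kappa w_kn$ for every $k$. Then $\gamma^{\otimes n}(\mathcal E)\to1$.

\begin{defn}
Fix $y\in[-a,a]^n$ and let $D=D(b,y)=\{i:b_iy_i\le(1-\beta)a\}$.
\begin{itemize}
\item A node $b$ of depth $0$ is \emph{forbidden} if $|ab-y|^2\le(\pi-3\ve)\omega n$.
\item A node of depth $k\ge1$ is \emph{forbidden} if $|D|\le C_0\kappa n$ and $\sum_{i\in D}e_{k,i}\ge\beta\kappa n$.
\end{itemize}
A word is forbidden if one of its nodes is. The keys of forbidden nodes and of their descendants are \emph{hidden}. All other keys are \emph{visible}.
\end{defn}

\begin{lemma}\label{lem:far}
If $\xi\in\mathcal E$ is not forbidden, then $|\xi-y|^2\ge(m-4\ve)\omega n$.
\end{lemma}

\begin{proof}
If $|D|>C_0\kappa n$, then $D$ contains at least $m\kappa n/\beta^2$ heavy letters. Each contributes at least $\beta^2a^2$, and we are done.

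Otherwise $D$ contains fewer than $\beta\kappa n$ light letters of each type. Consider the differences $(\xi_i-y_i)^2-(ab_i-y_i)^2$. They vanish at heavy letters and are always at least $-4a^2$. At a light letter of type $k$ outside $D$, the difference is $a^2\ell_k^2-2a\ell_k(a-b_iy_i)\ge a^2(\ell_k^2-2\beta)$. Summing,
\[
|\xi-y|^2\ge|ab-y|^2+\omega n\Big(\sum_k\big[w_k\ell_k^2-5\beta(w_k+1)\big]-8\kappa\Big)\ge(m-4\ve)\omega n .\qedhere
\]
\end{proof}

\subsection{Queries do not see forbidden words}

We parametrize a query by $h=x/s^2$ and $u=1/s^2$, and write
\[
\Lambda_\theta=e^{\langle h,\theta\rangle-u|\theta|^2/2},\qquad \nu[h]=\int\Lambda_\theta\,d\nu(\theta)
\]
for a finite measure $\nu$. The query is answered by a draw from $\Lambda_\theta\,dG^*(\theta)/G^*[h]$. We use the same notation on a block of coordinates or on a single coordinate, with the corresponding part of $h$.

A \emph{decoy} is a law of the form
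\[
Q=\nu^{\otimes n}\otimes N(0,\alpha_0I_{n_0})\otimes\dots\otimes N(0,\alpha_KI_{n_K}),
\]
where $\nu$ is a compactly supported probability measure on $\R$ and $\alpha_j\in(0,1]$. Let
\[
F_j=\int_{\{\xi\in\mathcal E\,:\,v_j(\xi)\text{ forbidden}\}}\Lambda_{\theta(\xi)}\,d\gamma^{\otimes n}(\xi).
\]

\begin{prop}\label{prop:key}
There are $c_1>0$ and a finite list $\mathcal Q$ of decoys, whose parameters $\nu,\alpha_j$ do not depend on $n$, such that the following holds for all large $n$. For every $j$ and every $(h,u)\in\R^d\times[0,\infty)$ there is $Q\in\mathcal Q$ such that, for every $y$ and all values of the visible keys,
\[
\E\min\{1,F_j/Q[h]\}\le e^{-c_1n}.
\]
The expectation is over the hidden keys.
\end{prop}

\begin{proof}
\emph{Step 1: integrating out the keys.} On block $l$ we have
\[
N_l^\alpha:=N(0,\alpha I_{n_l})[h]=(1+\alpha u)^{-n_l/2}\exp\Big(\frac{\alpha|h|^2}{2(1+\alpha u)}\Big).
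\]
For a key $S$ of depth $l$ and $0<\alpha\le1$,
\begin{equation}\label{keybounds}
\Lambda_S\le(e\sqrt{1+u})^{n_l}N_l^1,\qquad \E\Lambda_S^\alpha\le2(1+\alpha u)^{-(1-\alpha)n_l/2}(N_l^\alpha)^\alpha .
\end{equation}
The first bound follows from $\langle h,S\rangle\le\frac{|h|^2}{2(1+u)}+\frac{1+u}2|S|^2$ and $|S|^2\le2n_l$. The second is a Gaussian integral, with the factor $2$ accounting for the conditioning.

For a node $v$, let $z_v=\int_{\{v_j(\xi)=v\}}\Lambda_\xi\,d\gamma^{\otimes n}(\xi)$, where $j$ is its depth. Let $\mathcal F_j$ be the set of forbidden nodes of depth $j$ that belong to some word of $\mathcal E$. Take the decoy with letter law $\nu$, with $\alpha_j=\alpha$, and with all other variances equal to one. Split $F_j$ according to $v\in\mathcal F_j$ and use the subadditivity of $t\mapsto t^\alpha$. In each term, apply the first bound in \eqref{keybounds} to the keys of depth less than $j$, and the second to $S(v)$. For the deeper keys, which are hidden and independent of $S(v)$, use Jensen's inequality and the second bound with exponent one. This gives
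\begin{equation}\label{master}
\E\min\Big\{1,\frac{F_j}{Q[h]}\Big\}\le\E\Big(\frac{F_j}{Q[h]}\Big)^\alpha\le2^{K+1}B_j\,(1+\alpha u)^{-(1-\alpha)n_j/2}\sum_{v\in\mathcal F_j}\Big(\frac{z_v}{\nu^{\otimes n}[h]}\Big)^\alpha,
\end{equation}
where $B_j=(e\sqrt{1+u})^{n_0+\dots+n_{j-1}}$ and $B_0=1$. It remains to choose $(\nu,\alpha)$ from a finite list so that the right side is exponentially small.

\emph{Step 2: depth $0$.} For a scalar $h$, let $p(h,u)$ be the probability that $b=1$ under $\Lambda_\xi\,d\gamma/\gamma[h]$. Let $P_u$ be the law of $u\xi+\sqrt u\,W$ for one letter, and put
\[
\phi_1=4a^2p(1-p),\qquad\phi_2=\log\big(p^{\alpha'}+(1-p)^{\alpha'}\big).
\]
We have $\int\phi_1\,dP_u=V(u)$. As $\alpha'\uparrow1$, $\phi_2/(1-\alpha')$ decreases to the binary entropy of $p$, uniformly in $p$ by Dini's theorem. For $u\ge1$ the mean of this entropy under $P_u$ is at most $H_0$. By \eqref{r0} we can therefore fix $\alpha'<1$ and $\iota\in(0,\ve\omega)$ such that
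\begin{equation}\label{renyi}
\int\phi_2\,dP_u+2\iota\le\tfrac12(1-\alpha')r_0\log(1+\alpha'u_0)\qquad\text{for all }u\ge1 .
\end{equation}
Fix $\bar u>u_0$ with $\frac12(1-\alpha')r_0\log(1+\alpha'\bar u)\ge2$.

For $u\le\bar u$, call the query \emph{typical} if $n^{-1}\sum_{i\le n}\phi_r(h_i,u)$ is within $\iota$ of $\int\phi_r\,dP_u$ for $r=1,2$. There are four cases.

\begin{itemize}
\item \emph{$u\le\bar u$ and the query is not typical.} Lemma~\ref{lem:typ} provides $\nu$, from a fixed finite list, with $\gamma^{\otimes n}[h]\le e^{-c'n}\nu^{\otimes n}[h]$. Take $\alpha=1$ and use $\sum_vz_v\le\gamma^{\otimes n}[h]$.

\item \emph{$u\le u_0$ and the query is typical.} Take $\nu=\gamma$ and $\alpha=1$. The sum in \eqref{master} is at most the probability that $b$ is forbidden when its coordinates are independent with parameters $p(h_i,u)$. Whatever $y$ is, the mean of $|ab-y|^2$ is then at least $\sum_i\phi_1(h_i,u)\ge(\pi-2\ve)\omega n$. Hoeffding's inequality bounds the sum by $e^{-\ve^2\kappa^2n/8}$.

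\item \emph{$u_0<u\le\bar u$ and the query is typical.} Take $\nu=\gamma$ and $\alpha=\alpha'$. The sum is at most $\exp\sum_i\phi_2(h_i,u)$. By \eqref{renyi}, the right side of \eqref{master} is $O(e^{-\iota n})$.

\item \emph{$u>\bar u$.} Take $\nu=\gamma$ and $\alpha=\alpha'$. The sum is at most $2^n$, so the right side of \eqref{master} is $O(e^{-n})$.
\end{itemize}

In the next two steps the depth is $k\ge1$. We write $\eta=\eta_k$ and $u_k=(1-\eta)/\ell_k^2$, and we use the one-letter identity
\begin{equation}\label{interp}
\Lambda_\theta^q\Lambda_{\theta'}^{1-q}=e^{-uq(1-q)(\theta-\theta')^2/2}\Lambda_{q\theta+(1-q)\theta'}\qquad(q\in\R).
\end{equation}

\emph{Step 3: depth $k\ge1$ and $u\le u_k$.} Take $\alpha=1$ and $\lambda=\eta^2a^2/16$. On forbidden nodes, $\lambda(\sum_{i\in D}e_{k,i}-\beta\kappa n)+C_0\kappa n-|D|\ge0$. Hence
\[
\sum_{v\in\mathcal F_k}z_v\le e^{(C_0-\lambda\beta)\kappa n}\prod_{i\le n}\int\exp\big(\mathbf 1\{by_i\le(1-\beta)a\}(\lambda e_k-1)\big)\Lambda_\xi\,d\gamma(\xi).
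\]
Split one factor according to the sign $b$, and let $\gamma_b$ be the corresponding restriction of $\gamma$. If the indicator vanishes, this part equals $\gamma_b[h_i]$. If not, then since the atom $ab$ has mass at least $1/3$, it is at most
\[
\gamma_b[h_i]+e^\lambda\kappa w_k\Lambda_{ab\vartheta_k}-\tfrac15\Lambda_{ab}.
\]
For $A,B>0$ and $q\ge1$ we have $A-B\le A^qB^{1-q}$. Take $q=1+\eta/2$, so that $uq\ell_k^2\le1-\eta/2$. By \eqref{interp} and $\kappa\le e^{-a^2/2}$, the last two terms add up to at most
\[
C\kappa\exp\Big(q\lambda+\frac{(q-1)a^2}2(uq\ell_k^2-1)\Big)\Lambda_{ab(1-q\ell_k)}\le C\kappa\,\Lambda_{ab(1-q\ell_k)} .
\]
So every factor is at most $\widetilde\nu[h_i]$, where $\widetilde\nu$ is $\gamma$ plus atoms of mass $C\kappa$ at $\pm a(1-q\ell_k)$. Let $\nu$ be the normalization of $\widetilde\nu$. The sum in \eqref{master} is then at most $\exp(-\beta\eta^2\omega n/16+C\kappa n)$. By \eqref{params},
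\[
\log B_k\le2\ell_k^{-2}\sum_{l<k}n_l\le\beta\eta^2\omega n/32+O(1).
\]
Since $\kappa=\omega/a^2$, the right side of \eqref{master} is exponentially small when $a$ is large.

\emph{Step 4: depth $k\ge1$ and $u>u_k$.} Take $\alpha=1-\eta$ and $\lambda=\eta^2a^2/\alpha$. By \eqref{params},
\begin{equation}\label{ubig}
u\ge\frac1{1-\eta},\qquad u\alpha\ell_l^2\ge1\quad(0\le l<k),\qquad u\alpha\ell_k^2\ge1-2\eta .
\end{equation}
Nodes in $\mathcal F_k$ have $\sum_ie_{k,i}\le2\kappa w_kn$. Therefore
\[
\sum_{v\in\mathcal F_k}z_v^\alpha\le e^{2w_k\eta^2\omega n}\prod_{i\le n}M(h_i),\qquad M(h):=\sum_{\mathsf c}\big(e^{-\lambda e_k}\gamma_{\mathsf c}[h]\big)^\alpha .
\]
Here $\mathsf c$ runs over the $2(k+1)$ values of the labels $(b,e_1,\dots,e_k)$ of one letter, and $\gamma_{\mathsf c}$ is the corresponding restriction of $\gamma$.

We claim that $M(h)^{1/\alpha}\le\widetilde\nu[h]$ for a symmetric, compactly supported measure $\widetilde\nu$ of mass $1+O(\kappa a)$ that does not depend on $(h,u)$. By symmetry assume $h\ge0$. Let $A=\gamma_{\mathsf c}[h]$ for the class $\mathsf c$ containing the atom $a$. Let $B$ be the sum of $e^{-\lambda e_k}\gamma_{\mathsf c}[h]$ over the other classes. Then $M\le A^\alpha+CB^\alpha$, and since $\alpha\ge1/2$,
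\[
M^{1/\alpha}\le A+C(A^{1-\alpha}B^\alpha+B).
\]
We have $A\le\gamma[h]$. We also have $A\le\Lambda_a+\gamma'[h]$, where $\gamma'$ is the restriction of $\gamma$ to $(-a,a)$ and has mass $O(\kappa)$. It follows that
\[
M^{1/\alpha}\le\gamma[h]+C\big(\gamma'[h]+B+\Lambda_a^{1-\alpha}B^\alpha\big).
\]
On the negative axis $\Lambda_\xi\le1=\Lambda_0$, and $\Lambda_{-a}\le e^{-ua^2/2}\le\kappa$ by \eqref{ubig}. Thus, recalling that $\vartheta_0=0$,
\[
B\le C\kappa\Big(\sum_{0\le l<k}\Lambda_{a\vartheta_l}+e^{-\lambda}\Lambda_{a\vartheta_k}\Big).
\]
By \eqref{interp},
\[
\Lambda_a^{1-\alpha}(\kappa\Lambda_{a\vartheta_l})^\alpha=\kappa\,(a\sqrt{2\pi})^\eta\exp\Big(\frac{\eta a^2}2(1-u\alpha\ell_l^2)\Big)\Lambda_{a(1-\alpha\ell_l)} .
\]
By \eqref{ubig}, the exponential is at most $1$ for $l<k$, and at most $e^{\eta^2a^2}=e^{\alpha\lambda}$ for $l=k$. Hence $\Lambda_a^{1-\alpha}B^\alpha\le C\kappa a\sum_{l\le k}\Lambda_{a(1-\alpha\ell_l)}$. Adding the mirror images of these atoms proves the claim.

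Let $\nu$ be the normalization of $\widetilde\nu$ and put $L=\log(1+u)\ge2/3$. The sum in \eqref{master} is at most $\exp(3w_k\eta^2\omega nL+C\kappa an)$. We also have $\log B_k\le2L\sum_{l<k}n_l$ and $1+\alpha u\ge\sqrt{1+u}$. By \eqref{params} and $r_k=32w_k\eta\omega$, the logarithm of the right side of \eqref{master} is at most
\[
(3+2-8)\,w_k\eta^2\omega nL+C\kappa an+O(L).
\]
For large $a$ and $n$ this is at most $-w_k\eta^2\omega n$.

Steps 2--4 use finitely many decoys, and none of them depends on $y$.
\end{proof}

\subsection{The keys do not help the Bayes estimator}

Draw the keys and then $\Theta=\theta(\xi)\sim G_S^\circ$. Write $Z=(X,Z^0,\dots,Z^K)$ for the blocks of the observation, and let $y_i=\E[\xi_i\mid X_i]$. The pair $(\xi,X)$ has i.i.d.\ coordinates and is independent of the keys.

\begin{lemma}\label{lem:soft}
$\max_i\E\big|\E[\xi_i-y_i\mid Z,S]\big|\to0$ as $n\to\infty$.
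\end{lemma}

\begin{proof}
Let $q_j$ be the density of $Z^j$ averaged over the keys. For a node $v$ of depth $j$, put $\mathsf L_v=\varphi(Z^j-S(v))/q_j(Z^j)$, where $\varphi$ is the standard normal density on that block. Let $\E_0$ denote expectation when $X$, the blocks $Z^j\sim q_j$ and the keys are all independent. Under $\E_0$, given $Z$, the $\mathsf L_v$ are independent with mean one.

Put $g=\xi_i-y_i$, so that $|g|\le2a$. Let $\Psi_j$ be the integral of $g\prod_{l\le j}\mathsf L_{v_l(\xi)}$ against the conditional law of $\xi$ given $X$. Then $\Psi_{-1}=0$, and by Bayes' formula the quantity to be bounded is $\E_0|\Psi_K|$.

For a node $v$ of depth $j$ with parent $v'$, write $\pi_v=\Pb(v\mid v',X)$ and $g_v=\E[g\mid v,X]$. For $j=0$ the parent is trivial. Since $\prod_{l<j}\mathsf L_{v_l}$ has mean one and is independent of the variables of depth $j$,
\[
\E_0|\Psi_j-\Psi_{j-1}|\le\E_0\sum_{v'}\Pb(v'\mid X)\Big|\sum_{v\text{ child of }v'}g_v\pi_v(\mathsf L_v-1)\Big| .
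\]
Split $\pi_v\mathsf L_v$ according to whether it exceeds $e^{-\zeta n}$, for a small $\zeta>0$, and centre both parts over the keys. The sum of the small parts has variance at most $4a^2e^{-\zeta n}$. The large parts contribute at most $4a\,\Pb(\pi_v\mathsf L_v>e^{-\zeta n})$, where now $v=v_j(\xi)$ and the probability is in the true model.

In that model $n^{-1}\log\pi_v\to-H_j$ in probability. Outside an event of probability $1/n$, $q_j(Z^j)$ is at least $1/n$ times the $N(0,2I)$ density at $Z^j$. The law of large numbers then gives $n^{-1}\log\mathsf L_v\le\frac12r_j\log2+o(1)$ in probability. By \eqref{undec}, the contribution of the large parts tends to zero if $\zeta$ is small. Sum over $j$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The prior will be
\[
G_S=\Big(1-\frac1n\Big)G_S^\circ(\,\cdot\mid\xi\in\mathcal E)+\frac1{n|\mathcal Q|}\sum_{Q\in\mathcal Q}Q
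\]
for a suitable value of the keys. It satisfies Assumption~\ref{ass}, because $\mathcal Q$ contains a decoy with $\nu=\gamma$. Uniformly in $S$, we have $\TV(G_S,G_S^\circ)\to0$, and both laws have fourth moments $O(n^2)$. Below, $o(\cdot)$ refers to $n\to\infty$ and is uniform over algorithms.

\emph{Step 1: the optimal risk.} Under $G_S^\circ$, the estimate $\theta(\delta_1(X_1),\dots,\delta_1(X_n))$ has law $G_S^\circ$. By Lemma~\ref{lem:scalar}(ii), its risk is at most $(m+2\ve)\omega n+8\sum_jn_j$. Under $G_S$, its law is within $o(1)$ of $G_S$ in total variation. We can thus modify it at random, with probability $o(1)$, to make its law exactly $G_S$. By the fourth moment bound, these changes alter the risk by $o(n)$. Theorem~\ref{thm:GS} gives, for every $S$,
\begin{equation}\label{upper}
\RO\le(m+11\ve)\omega n .
\end{equation}

\emph{Step 2: the output avoids forbidden words.} Consider an algorithm with at most $e^{c_1n/2}$ queries. Let the keys be random, draw $\Theta$ from $G_S^\circ$, and answer the queries according to $G_S$. Define forbidden words using $y_i=\E[\xi_i\mid X_i]$.

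The true word $\xi$ is forbidden with probability $o(1)$. Indeed, by the law of large numbers and Lemma~\ref{lem:scalar}(i),
\begin{gather*}
n^{-1}|ab-y|^2\to\E(ab-Y)^2\ge V(1)\ge(\pi-\ve)\omega,\\
n^{-1}\sum_{i\in D}e_{k,i}\to\kappa w_k\,\Pb\big(bY\le(1-\beta)a\mid e_k=1\big)<\beta\kappa .
\end{gather*}
Condition on $\xi$, on the noise $W$ and on the visible keys, and suppose that $\xi$ is not forbidden. Then $Z$ is fixed, while the hidden keys are independent with their original laws.

Let $G'$ be the measure obtained from $G_S$ by deleting the forbidden words from its first component. Run the algorithm a second time, answering its queries according to $G'$. This run is independent of the hidden keys. At a query $(h,u)$, the answer laws for $G_S$ and $G'$ differ in total variation by at most
\[
\frac{(G_S-G')[h]}{G_S[h]}\le2n|\mathcal Q|\sum_{j=0}^K\min\Big\{1,\frac{F_j}{\max_{Q\in\mathcal Q}Q[h]}\Big\}.
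\]
Sum these distances along the second run and apply Proposition~\ref{prop:key} to each of its queries. It follows that the two runs can be coupled so that they agree except with probability $O(ne^{-c_1n/2})$.

The last key of a forbidden word is hidden, and there are at most $(2K+2)^n$ such keys. Each lies in a given ball of radius $\rho\sqrt n$ with probability at most $2(e\rho^2n/n_K)^{n_K/2}$. Fix $\rho\in(0,\ve\sqrt\omega)$ so small that this is at most $(4K+4)^{-n}$ for large $n$. A union bound in the second run, together with the coupling, gives
\begin{equation}\label{avoid}
\Pb\big(|\widehat\Theta-\theta(\xi')|\le\rho\sqrt n\ \text{ for some forbidden word }\xi'\big)=o(1).
\end{equation}

\emph{Step 3: conclusion.} By Markov's inequality we can fix the keys $S$ so that, given $S$, both the probability in \eqref{avoid} and $n^{-1}\sum_i\E|\E[\xi_i-y_i\mid Z,S]|$ are $o(1)$. Take $G^*=G_S$.

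Let $\widehat\Theta$ be any randomized function of $Z$, and let $\widehat\xi$ be the projection of its first block onto $[-a,a]^n$. Projection is a contraction and $\TV(G_S,G_S^\circ)=o(1)$. So, with expectations on the right taken for $\Theta\sim G_S^\circ$,
\begin{equation}\label{pyth}
R(\widehat\Theta)\ge\E|\widehat\xi-\xi|^2-o(n)\ge\E|\xi-y|^2+\E|\widehat\xi-y|^2-o(n).
\end{equation}
The cross term is $o(n)$ because $\widehat\xi$ and $\xi$ are conditionally independent given $Z$, and $|\widehat\xi_i-y_i|\le2a$. By Lemma~\ref{lem:scalar}(i), $\E|\xi-y|^2\ge(m-\ve)\omega n$. Applying \eqref{pyth} to the posterior mean gives
\begin{equation}\label{bayes}
\RB\ge(m-2\ve)\omega n .
\end{equation}

Now let $\widehat\Theta$ be the output of the algorithm, and take $c=\min\{c_1/4,\ \ve\rho^2/2\}$. Suppose that one of the two conditions in (b) holds. The set $\{\theta(\xi'):\xi'\in\mathcal E\}$ has $G^*$-mass at least $1-1/n$. Hence, with probability at least $1-\ve-o(1)$, the output is within $\rho\sqrt n$ of $\theta(\xi')$ for some $\xi'\in\mathcal E$. By \eqref{avoid}, except with probability $o(1)$ this word is not forbidden. Lemma~\ref{lem:far} now gives
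\[
\E|\widehat\xi-y|^2\ge(1-2\ve)\big(\sqrt{m-4\ve}-\ve\big)^2\omega n .
\]
Since $m\ge\pi$, \eqref{pyth} yields $R(\widehat\Theta)\ge(2-C_1\ve)m\omega n$ for an absolute constant $C_1$. Together with \eqref{upper} and \eqref{bayes}, this proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (a), we have $\E|\widehat\Theta-\tb(Z)|^2=R(\widehat\Theta)-\RB\ge(1-\ve)\RB$, while $W_2^2(\tb_\sharp\mu,G^*)=\RO-\RB\le\ve\RB$.

For (b), note that $\inf_\delta J_\tau(\delta(Z))\le\RO\le2\RB\le2\sigma^2d$. If $W_2^2(\widehat G,G^*)\le c\sigma^2d$, apply Theorem~\ref{thm:main}(b). Otherwise the penalty alone exceeds $4\sigma^2d\ge2\RO$.
\end{proof}

\section{Proof of the main result from Section~\ref{sec:flow}}\label{sec:pf3}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
The posterior reweights $G^*$ by a decreasing function of $|x-\theta|$. Therefore
\begin{equation}\label{growth}
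\E\big[|x-\Theta|^2\mid Z_s=x\big]\le\int|x-\theta|^2\,dG^*(\theta).
\end{equation}
The vector field $g_s(x):=(x-\tb_s(x))/s=\E[W\mid Z_s=x]$ is thus smooth and of linear growth, locally uniformly in $s>0$. Its flow consists of diffeomorphisms. Since $\partial_sf_s=s\Delta f_s=-\operatorname{div}(f_sg_s)$, the variable $X_s$ has density $f_s$. In particular $\E|g_s(X_s)|^2\le d$. Hence $X_s$ converges, almost surely and in $L^2$, to a variable $X_0\sim G^*$, and
\begin{equation}\label{disp}
X_0-\tb(Z)=\sigma g_\sigma(Z)-\int_0^\sigma g_s(X_s)\,ds .
\end{equation}

Fix $s$, and for $r\ge s$ let $V_r=(s/r)\nabla\Phi_{s\to r}(X_s)$. By \eqref{tweedie}, $\nabla g_r=(I-A_r)/r$, so
\[
\frac{dV_r}{dr}=-\frac1rA_r(X_r)V_r,\qquad V_s=I .
\]
Since $A_r$ is positive semidefinite, $r\mapsto|V_re|$ is nonincreasing for every vector $e$. Thus $U_s=V_\sigma$ has norm at most one.

Let $F=\tb\circ\Phi_{s\to\sigma}$. Then $F(X_s)=\tb(Z)$ is square integrable, and $\nabla F(X_s)=(\sigma/s)A_\sigma(Z)U_s$ is integrable. Since $f_sg_s=-s\nabla f_s$, integration by parts gives
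\[
\E\langle g_s(X_s),\tb(Z)\rangle=s\,\E\operatorname{div}F(X_s)=\sigma\,\E\tr(A_\sigma(Z)U_s).
\]
For $s=\sigma$ the right side is $\RB/\sigma$. Inserting this in \eqref{disp},
\[
\E\langle X_0-\tb(Z),\tb(Z)\rangle=\RB-\sigma\int_0^\sigma\E\tr(A_\sigma(Z)U_s)\,ds .
\]
Because $X_0$ is a function of $Z$ with the same law as $\Theta$,
\[
R(X_0)=2\E|\Theta|^2-2\E\langle X_0,\tb(Z)\rangle=2\RB-2\E\langle X_0-\tb(Z),\tb(Z)\rangle .
\]
This proves the identity in \eqref{riskformula}. The inequality follows from $\tr(A_\sigma U_s)\le\tr A_\sigma$.

If $G^*$ is not a point mass, then $A_\sigma(Z)$ has a unit eigenvector $e$ with positive eigenvalue. The function $\langle e,\cdot\rangle$ is then not $G^*$-a.e.\ constant, so $\langle e,A_s(X_s)e\rangle>0$ for every $s$. Hence $|U_se|<1$ for $s<\sigma$, and the inequality is strict.
\end{proof}

\section{Discussion and future work}\label{sec:disc}

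For Gaussian denoising under a distributional constraint, two is the exact worst-case approximation ratio attainable with subexponentially many samples and posterior queries. A method that guarantees a better ratio must therefore use structure in the prior, or a stronger form of access to it. It would be valuable to know which structure is enough. Log-concave priors are a natural first case, since our hard priors are far from log-concave.

The result has three limitations. First, the constant $c(\ve)$ comes in part from a compactness argument, and we give no useful estimate for it. Second, the lower bound concerns query access. We do not prove hardness when the prior is given by an explicit circuit. Third, the theorem does not cover the observable space penalization of \cite{GS}, which compares laws only after noise has been added again. The keys are undetectable at that noise level, so our construction does not settle the complexity of that problem.

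\appendix
\section{An auxiliary result on mixture likelihoods}\label{app}

The next lemma says that a sample which is atypical for $\gamma$ is explained exponentially better by one of finitely many other priors. It is the reason for including the dust in $\gamma$. In Step 2 of Proposition~\ref{prop:key} it is applied to the empirical measure of $h_1,\dots,h_n$.

\begin{lemma}\label{lem:typ}
Let $\gamma$ be a probability measure on $[-a,a]$ that is not purely atomic, and let $P_u$ be the law of $u\xi+\sqrt u\,W$ for $\xi\sim\gamma$. Let $\phi_1,\phi_2$ be bounded and continuous on $\R\times[0,\bar u]$, and let $\iota>0$. There are $c'>0$ and a finite set $\mathcal N$ of compactly supported probability measures with the following property. For every $u\in[0,\bar u]$ and every finitely supported probability measure $P$ on $\R$,
\[
\max_{r=1,2}\Big|\int\phi_r(\cdot,u)\,d(P-P_u)\Big|>\iota\quad\Longrightarrow\quad\max_{\nu\in\mathcal N}\int\log\frac{\nu[h]}{\gamma[h]}\,dP(h)\ge c' .
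\]
\end{lemma}

\begin{proof}
Consider the countable family $\nu_{\theta,t}=(1-t)\gamma+t\delta_\theta$, with $\theta$ and $t\in(0,1/2]$ rational, where $\delta_\theta$ is the point mass at $\theta$. If the lemma fails, there is a sequence $(P^{(i)},u^{(i)})$ that satisfies the inequality on the left and such that
\[
\limsup_i\int\log\frac{\nu_{\theta,t}[h]}{\gamma[h]}\,dP^{(i)}(h)\le0
\]
for every member of the family, the brackets being evaluated at $u^{(i)}$.

The integrands are continuous in $(h,u)$ and at least $-\log2$. For $\theta>a$ they grow at least linearly as $h\to\infty$, uniformly in $u\le\bar u$. For $\theta<-a$ the same holds as $h\to-\infty$. So $(P^{(i)})$ is tight. Pass to a subsequence along which $P^{(i)}\to P$ weakly and $u^{(i)}\to u$. By lower semicontinuity,
\[
\int\log\Big(1-t+t\,\frac{\Lambda_\theta}{\gamma[h]}\Big)\,dP(h)\le0 .
\]
Divide by $t$ and let $t\downarrow0$. Fatou's lemma gives, for all rational $\theta$,
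\[
f(\theta):=e^{-u\theta^2/2}\int e^{\theta h}\,\frac{dP(h)}{\gamma[h]}\le1 .
\]
The Laplace transform in this formula is therefore finite everywhere, so $f$ is real analytic and $f\le1$ on $\R$. By Tonelli's theorem $\int f\,d\gamma=1$. Hence $f=1$ $\gamma$-almost everywhere, and in particular on an uncountable set. Analyticity gives $f\equiv1$.

The measure $dP(h)/\gamma[h]$ thus has Laplace transform $e^{u\theta^2/2}$, and equals $N(0,u)$, read as $\delta_0$ when $u=0$. This says that $P=P_u$. Both $P^{(i)}$ and $P_{u^{(i)}}$ then converge weakly to $P_u$, which contradicts the inequality on the left.
\end{proof}

\end{document}
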